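# Torsion Free Structures on Moduli Spaces of Rational Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space of a family of rational curves with constant ample normal bundle $E$ carries a canonical $\operatorname{Aut}(E)$-structure. For contact curves with $E=\mathcal O(2)\oplus\mathcal O(2)$ in a contact threefold, Chi and Schwachhöfer proved that this structure is torsion free only in the flat case.

We determine all torsion free cases, for every ample $E$ of rank at least two and without assuming a contact structure. Depending on $E$, there is only the flat example, or a finite list of quadrics, or an explicit family with infinitely many moduli. We also extend the theorem of Chi and Schwachhöfer to all higher degrees, and find the exact range in which it holds in higher dimensions.

## §0 Introduction

Many torsion free connections of special holonomy live on spaces of rational curves. Bryant [Br] obtained the exotic holonomy $G_3$ on the moduli space $\mathcal Y$ of rational contact curves in a contact threefold $\mathcal W$, when the contact line bundle $L\subseteq T^*\mathcal W$ has degree $-3$ on the curves. The space $\mathcal Z$ of all nearby rational curves also has a natural $G$-structure, which he conjectured to be torsion free. Chi and Schwachhöfer [CS, Theorem 0.1] showed that it is torsion free exactly when $\mathcal Y$ is flat. Their construction of the $G$-structure is not tied to this normal bundle, and our purpose is to decide in general when its torsion vanishes.

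We work in the holomorphic category. Fix a bundle on $\mathbb P^1$,
$$E=\bigoplus_{i=1}^m\mathcal O(k_i)=\bigoplus_d\mathcal O(d)^{n_d},\qquad 1\le k_1\le\dots\le k_m .$$
Put $V=H^0(E)$ and $\mathcal V_k=H^0(\mathcal O(k))$. Let $G=\operatorname{Aut}(E)$ be the group of all bundle automorphisms covering Möbius transformations. It is not reductive unless the $k_i$ are equal.

A *germ of type $E$* is a germ $(\mathcal W,C)$ of a complex manifold along a smooth rational curve, such that $C$ and all nearby curves $C_t$ have normal bundle $N_t\cong E$. This is condition (A) of [CS]. If $k_m-k_1\le1$, it is enough to check it for $C$. By Kodaira's theorem [K], the curves $C_t$ form a manifold $\mathcal Z$ with $T_t\mathcal Z=H^0(N_t)$, and the isomorphisms $E\to N_t$ form a $G$-structure on $\mathcal Z$.

We call the germ *torsion free* if this $G$-structure is. We call it *linear* if it is isomorphic to the total space of $E$ along the zero section. In that case the structure on $\mathcal Z=V$ is translation invariant, hence flat. In the following theorems $m\ge2$, that is, $\dim\mathcal W\ge3$.

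**Theorem 0.1.**

1. *If $k_1\ge3$ and $k_m\le 2k_1-2$, a germ of type $E$ is torsion free if and only if it is linear.*
2. *If $E=\mathcal O(2)^m$, there are exactly $m+1$ torsion free germs. They are the germs along the conic $\{y=0\}$ of the quadrics*
$$x_0^2+x_1^2+x_2^2+y_1^2+\dots+y_r^2=0\quad\text{in }\mathbb P^{m+2},\qquad 0\le r\le m .$$
3. *In all remaining cases, that is, if $k_m\ge2k_1-1$, the torsion free germs have infinitely many moduli. They occur in families of arbitrarily large dimension in which each isomorphism class has dimension at most $\dim G$.*

The third case can be described completely as well. In Definition 4.1 we list certain *bases*. A base is a germ $B$ whose normal degrees are at most two, together with vector bundles $\mathcal E_d$ of type $\mathcal O(d)^{n_d}$ for the remaining degrees. If $k_1\ge3$, the only base is $\mathbb P^1$. A *tower* over a base is glued from pieces of $\bigoplus\mathcal E_d$ by maps $y_d\mapsto y_d+h_d$. Here $h_d$ depends only on the point of $B$ and the variables of lower degree, and
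$$\partial^2h_d/\partial y_e\,\partial y_g=0\qquad\text{for } e+g\ge d+2 .$$

**Theorem 0.2.** *The torsion free germs of type $E$ are precisely the towers over the bases for $E$.*

In the contact case, the germs are compared with the standard contact structures on the total space of $E$. These *linear contact models* are given in (5-1).

**Theorem 0.3.** *Let $(\mathcal W,C)$ be a germ of type $E$, where $\mathcal W$ is a contact manifold of dimension $2n+1$, $C$ is a contact curve, and $L|_C$ has degree $-k-1$.*

1. *If $3k_1\ge k+3$, the germ is torsion free if and only if it is contactomorphic to a linear contact model.*
2. *For $n\ge2$ this bound is sharp. For every linear contact model with $3k_1\le k+2$, there is a torsion free contact germ with the same $E$ and $k$ which is not linear.*
3. *If $n=1$ and $k\ge2$, the germ is torsion free if and only if the $G_{k+1}$-structure on the space $\mathcal Y$ of contact curves is flat.*

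Here $G_{k+1}$ is the image of $Gl(2,\mathbb C)$ in $Gl(\mathcal V_{k+1})$. Theorem 0.1 of [CS] is the case $k=2$ of part (3). Finally, we determine which torsion can occur.

**Theorem 0.4.** *Let $E=U\otimes\mathcal O(k)$ with $\dim U=m$. The possible values of the intrinsic torsion at a point form a $G$-module isomorphic to*
$$(S^2U^*\otimes U)_0\otimes\mathcal V_{k-2}\ \oplus\ U^*\otimes\mathcal V_1\otimes\mathcal V_{k-3},$$
*where the subscript $0$ denotes the trace free part.*

For $m=k=2$ this module has dimension four, in agreement with [CS, Theorem 0.2].

The closest earlier work is the following. Merkulov [Me] represented the torsion by a cohomology class when the normal bundle is rigid. Our Theorem 1.2 is a version of this for arbitrary $E$, and Theorem 0.4 is a quick consequence of it. Pantilie [Pa] described the geometry of $\mathcal Z$ in general by means of generalized connections.

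When all $k_i$ equal $k$, the curves solve a system of ordinary differential equations of order $k+1$. The fundamental invariants of such systems were found by Medvedev [Md] for $k=2$ and by Doubrov and Medvedev [DM] for $k\ge3$. The equal degree case of Theorem 0.1(1) is parallel to the flatness criterion of [DM]. Medvedev observed that the equations of circles have only one nonzero fundamental invariant, and asked for a geometric characterization of the equations with this property. Theorem 0.1(2) answers the corresponding question for complete families of rational curves. For $m=2$, local symmetry was proved in [CS, Proposition 5.1].

When the degrees differ, $G$ acts reducibly, so the classification of irreducible holonomies [MS] does not apply. We know of no earlier classification in that setting.

In §1 we identify the intrinsic torsion with the first obstruction to linearizing $\mathcal W$ along $C_t$. In §2 we show that most components of the curvature of a torsion free connection vanish for reasons of degree. The quadrics are treated in §3, the towers in §4 and contact manifolds in §5. In §6 we assemble Theorem 0.1 and allow trivial summands in $E$.

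## §1 Intrinsic torsion and linearization

All spaces are germs along the curve in question, and $C=C_0$. If a foliation is nowhere tangent to $C$, its local leaf spaces at the points of $C$ glue to a germ of a manifold along a copy of $C$. We call this germ the *leaf space*. Objects which are invariant along the leaves descend to it. For example, let $\mathcal N\to\mathcal Z$ be the universal curve. The evaluation $\mu:\mathcal N\to\mathcal W$ is a submersion, and $\mathcal W$ is the leaf space of $\ker d\mu$.

Let $F\to\mathcal Z$ be the $G$-structure and $\mathfrak g$ the Lie algebra of $G$. Put $Sp(\Gamma)(v,w)=\Gamma_v\cdot w-\Gamma_w\cdot v$. The intrinsic torsion $\tau$ is the class of the torsion of any connection on $F$ in
$$H^{0,2}(\mathfrak g)=(\Lambda^2V^*\otimes V)/Sp(V^*\otimes\mathfrak g).$$
It vanishes identically if and only if $F$ locally has a torsion free connection.

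Let $(x,y_1,\dots,y_m)$ be local coordinates on the total space of $E$, with $y_i$ linear on $\mathcal O(k_i)$. Let $\mathcal T_j$ be the bundle on $\mathbb P^1$ of vector fields of *weight* $j$. These are the fields $a\,\partial_x+b\,\partial_y$ with $a$ and $b$ homogeneous in $y$ of degrees $j$ and $j+1$. There is an exact sequence
$$0\to S^{j+1}E^*\otimes E\to\mathcal T_j\to S^jE^*\otimes\mathcal O(2)\to0. \tag{1-1}$$
We have $\mathcal T_{-1}=E$ and $H^0(\mathcal T_0)=\mathfrak g$. A field $\eta=\alpha\,\partial_x+(\beta y)\,\partial_y$ of weight zero acts on sections of $E$ by $\eta\cdot w=[w,\eta]=\beta w-\alpha w'$.

For $\xi=a(y)\partial_x+b(y,y)\partial_y\in\mathcal T_1$, with $b$ symmetric, and for $v\in V$, set
$$\jmath(\xi)_v=[v,\xi]=a(v)\,\partial_x+\big(2b(v,y)-a(y)v'\big)\,\partial_y. \tag{1-2}$$

**Lemma 1.1.** *If $m\ge2$, the following sequence of vector bundles is exact:*
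$$0\to\mathcal T_1\xrightarrow{\ \jmath\ }V^*\otimes\mathcal T_0\xrightarrow{\ Sp\ }\Lambda^2V^*\otimes E .$$

*Proof.* By (1-2), $\jmath$ is injective and $Sp\circ\jmath=0$. Suppose that $\Gamma_v=\alpha(v)\partial_x+(\beta(v)y)\partial_y$ lies in the kernel of $Sp$ at a point $x$. Then $\beta(v)w(x)-\alpha(v)w'(x)$ is symmetric in $v$ and $w$.

Let $K_x=\{v\in V\mid v(x)=0\}$. For $v,w\in K_x$ we get $\alpha(v)w'(x)=\alpha(w)v'(x)$. The map $v\mapsto v'(x)$ has rank at least two on $K_x$, so $\alpha$ vanishes on $K_x$. Subtracting a suitable $\jmath(a(y)\partial_x)$, we may assume $\alpha=0$. Then $\beta(v)w(x)$ is a symmetric bilinear function of $v(x)$ and $w(x)$, so $\Gamma$ is in the image of $\jmath$. ∎

Fix an isomorphism $E\cong N_0$. A *chart* is a local isomorphism from $(\mathcal W,C)$ to $(E,\mathbb P^1)$ which induces this identification of normal bundles. Two charts $\phi,\psi$ are related by
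$$\psi\circ\phi^{-1}(x,y)=\big(x+a(y)+O(|y|^2),\ y+b(y,y)+O(|y|^3)\big).$$
The fields $\xi_{\psi\phi}=a(y)\partial_x+b(y,y)\partial_y$ form a cocycle. Its class $\kappa(C,\mathcal W)\in H^1(\mathcal T_1)$ does not depend on the atlas. It is the classical first obstruction to linearization; see [ABT].

**Theorem 1.2.** *Let $m\ge2$, and let $\mathcal Q\subseteq\Lambda^2V^*\otimes E$ be the image of $Sp$ in Lemma 1.1. Then $\tau(t)$ lies in $H^0(\mathcal Q)/Sp(V^*\otimes\mathfrak g)$. The connecting homomorphism embeds this space in $H^1(\mathcal T_1)$ and maps $\tau(t)$ to $-\kappa(C_t,\mathcal W)$. In particular, the germ is torsion free if and only if $\kappa(C_t,\mathcal W)=0$ for all $t$.*

*Proof.* We may take $t=0$. Choose a local section $\iota_t:E\to N_t$ of $F$ which extends the fixed isomorphism. For $v\in V$, let $X_v$ be the vector field $t\mapsto\iota_t\cdot v$ on $\mathcal Z$.

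In a chart $\phi$, the curve $C_t$ is the graph of a local section $f_t$ of $E$, and vertical vectors identify $N_t$ with $E$. So $\iota_t$ becomes a local automorphism $g_t$ of $E$, with $g_0=\mathrm{id}$ and $X_vf_t=g_t\cdot v$. Put $\Gamma^\phi_v=X_vg_t|_{t=0}$. This is a local section of $\mathcal T_0$. Applying $[X_v,X_w]$ to $f_t$ gives
$$[X_v,X_w](0)=Sp(\Gamma^\phi)(v,w). \tag{1-3}$$
The left side is minus the torsion of the connection which makes all $X_v$ parallel.

Now pass to a chart $\psi$, and compute to first order in $\varepsilon$ with $f_t=\varepsilon v$. The base point $x$ becomes $x+\varepsilon a(v)$. Modulo the tangent vector $\partial_x+\varepsilon v'\partial_y$, the vertical vector $e$ becomes $e+\varepsilon(2b(v,e)-a(e)v')$. By (1-2),
$$\Gamma^\psi-\Gamma^\phi=\jmath(\xi_{\psi\phi}). \tag{1-4}$$
All assertions follow from (1-3), (1-4) and the cohomology sequence of $0\to\mathcal T_1\to V^*\otimes\mathcal T_0\to\mathcal Q\to0$. ∎

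*Proof of Theorem 0.4.* Any class in $H^1(\mathcal T_1)$ is represented by a section $\xi$ over $\mathbb C^*\subseteq\mathbb P^1$. Glue the two standard halves of $E$ by the time one flow of $\xi$. Since $E$ is rigid, the result is a germ of type $E$, and its obstruction is $[\xi]$. So the values of $\tau$ form a module isomorphic to $H^1(\mathcal T_1)$.

The infinitesimal automorphisms of $\mathcal O(k)$ form a subbundle $\mathcal V_1\otimes\mathcal O(1)$ of $\mathcal T_0$. Its product with $E^*$ is complementary to the trace free vertical fields in $\mathcal T_1$. Hence, for any $m\geq 1$,
$$\mathcal T_1=(S^2U^*\otimes U)_0\otimes\mathcal O(-k)\ \oplus\ U^*\otimes\mathcal V_1\otimes\mathcal O(1-k). \tag{1-5}$$
Taking $H^1$ gives the stated module. ∎

## §2 The curvature of a torsion free connection

In this section $m\ge2$, and $\nabla$ is a torsion free connection on $F$ with curvature $R$.

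The spaces $K_x$ form the kernel $K$ of $V\otimes\mathcal O\to E$. It is a sum of copies of $\mathcal O(-1)$. Put
$$E^d=\bigoplus_{k_i\ge d}\mathcal O(k_i),\qquad V^d=H^0(E^d).$$
These objects are $G$-invariant, and we use the same letters for the associated bundles.

A tubular neighborhood of $C$ retracts onto $C$. Hence $\det T\mathcal W$ has a unique root $\mathcal O_{\mathcal W}(1)$ of degree one on $C$. Let $\hat{\mathcal W}$ be the complement of the zero section in $\mathcal O_{\mathcal W}(-1)$, and let $\hat\mu:\hat{\mathcal N}\to\hat{\mathcal W}$ be the pull-back of $\mu$. Then $\hat{\mathcal N}$ is the complement of the zero section in a rank two bundle $H\to\mathcal Z$. It is the analogue of Swann's bundle [Sw]. We write $\pi$ for a point of $H_t\setminus0$ and $K_\pi$ for $K_{[\pi]}$.

Since $\det T\mathcal W|_{C_t}=TC_t\otimes\det N_t$, the connection $\nabla$ induces a connection on $H$. Let $\varrho$ be its curvature. By horizontal lift, we regard $K$ and $V^d$ as distributions on $\hat{\mathcal N}$ and on $\mathcal N$. They are parallel in horizontal directions. As $\nabla$ is torsion free, horizontal vector fields satisfy
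$$[u,v]=\nabla_uv-\nabla_vu-\varrho(u,v)\pi, \tag{2-1}$$
where the last term is vertical.

**Proposition 2.1.** *We have $\ker d\hat\mu=K$. In particular, $F$ and $\nabla$ determine the germ $(\mathcal W,C)$, and*
$$\varrho(u,v)\pi=0\qquad\text{for }u,v\in K_\pi. \tag{2-2}$$

*Proof.* It suffices to work at $t=0$. In the proof of Theorem 1.2, choose $\iota$ horizontal at $0$. Then $Sp(\Gamma^\phi)=0$ by (1-3). By Lemma 1.1 and (1-4), we may change the chart so that $\Gamma^\phi=0$.

To first order in $t$, parallel transport is then induced by the translation $(x,y)\mapsto(x,y+f_t(x))$. This translation preserves $dx\wedge dy_1\wedge\dots\wedge dy_m$. Trivialize $\hat{\mathcal W}$ by a root of this form. Then $d\hat\mu$ maps the horizontal lift of $v$ to $(v(x)\partial_y,0)$. So $K\subseteq\ker d\hat\mu$, and the ranks are equal.

Thus $\mathcal W$ is the leaf space of $K$ in $\mathcal N=F\times_G\mathbb P^1$. Equation (2-2) follows from (2-1) and the integrability of $K$. ∎

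At a point of $\mathcal Z$, choose a splitting of $N_t$. Then elements of $V$ are tuples of homogeneous polynomials on $H$. The curvature $R$ and the natural action of $\varrho$ induce the same vector field on the curve. Hence
$$(R(u,v)w)(\pi)=\Phi(u,v)(\pi)\,w(\pi)-dw_\pi(\varrho(u,v)\pi)$$
with $\Phi(u,v)\in H^0(\operatorname{End}E)$. For $e\le d$, let $\Phi_{de}$ be the block of $\Phi$ from $\mathcal O(e)^{n_e}$ to $\mathcal O(d)^{n_d}$. Write $E^d/E^{d+1}=\mathcal U_d\otimes\mathcal O(d)$. Then $\mathcal U_d$ is a bundle with connection on $\mathcal Z$, and its curvature is $\Phi_{dd}$.

By (2-2), the first Bianchi identity gives, for $u,v\in K_\pi$ and $w\in V$,
$$\Phi(u,v)(\pi)\,w(\pi)=du_\pi(\varrho(v,w)\pi)-dv_\pi(\varrho(u,w)\pi). \tag{2-3}$$
The rest of this section uses only (2-2) and (2-3).

**Lemma 2.2.** *Let $e\ge0$, and let $\beta:\Lambda^2V\to\mathcal V_e$ satisfy $\beta(u,v)(\pi)=0$ whenever $u,v\in K_\pi$. Then $\beta(u,v)(\pi)=0$ whenever $u,v\in K_\pi+V^{e+2}$.*

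*Proof.* By hypothesis, $\beta$ induces a bundle map $K\otimes E\to\mathcal O(e)$. This map vanishes on $K\otimes E^{e+2}$, whose summands have degree greater than $e$. Therefore $\beta$ induces a bundle map $\Lambda^2E^{e+2}\to\mathcal O(e)$, which vanishes for the same reason. ∎

From now on we put
$$\delta=2\ \text{ if } n_1\ge2,\qquad\qquad \delta=3\ \text{ if } n_1\le1 .$$

**Proposition 2.3.**

1. *$\varrho(u,v)\pi=0$ for $u,v\in K_\pi+V^\delta$.*
2. *If $\delta\le e\le d$, then $\Phi_{de}(u,v)(\pi)=0$ for $u,v\in K_\pi+V^{d-e+2}$. If $\varrho=0$, this holds for all $e\le d$.*
3. *If $n_1=1$, then $\varrho$ and $\Phi_{22}$ vanish on $\Lambda^2V^2$.*

*Proof.* For $\delta=3$, part (1) is Lemma 2.2 with $e=1$.

Suppose $n_1\ge1$, and let $u,v\in K_\pi$ and $w\in V^2$. The components $u_1,v_1$ of $u,v$ in $\mathcal O(1)^{n_1}$ are linear maps $H/\mathbb C\pi\to\mathbb C^{n_1}$. Since $\Phi$ preserves $E^2$, equation (2-3) gives
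$$u_1(\varrho(v,w)\pi)=v_1(\varrho(u,w)\pi).$$
If $n_1\ge2$, or if $v\in V^2$, we can choose $u$ so that the image of $u_1$ is not contained in that of $v_1$. Then $\varrho(v,w)\pi$ is a multiple of $\pi$. The factor is a bundle map $K\otimes E^2\to\mathcal O$ in the first case, and $(K\cap V^2)\otimes E^2\to\mathcal O$ in the second. So the factor is zero.

In both cases $\varrho$ now induces a bundle map $\Lambda^2E^2\to\mathcal O(1)^2$, which is also zero. This proves (1) for $\delta=2$, and the statement on $\varrho$ in (3).

By (1), the right side of (2-3) vanishes for $w\in V^\delta$. It vanishes for all $w$ if $\varrho=0$. So (2) follows from Lemma 2.2, applied to the entries of $\Phi_{de}$. If $n_1=1$, the right side vanishes when $u,v,w$ all lie in $V^2$. Lemma 2.2 for the bundle $E^2$, with $e=0$, then completes (3). ∎

## §3 Conics on quadrics

Let $E=U\otimes\mathcal O(2)$ with $m=\dim U\ge2$. Put $A=\mathcal V_2\cong\mathfrak{sl}(2,\mathbb C)\cong\mathfrak{so}(3,\mathbb C)$, with its scalar and cross products. Then $V=U\otimes A=\operatorname{Hom}(A,U)$ and $\mathfrak g=A\oplus\mathfrak{gl}(U)$.

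For $q\in S^2U^*$, let $Q_q\subseteq\mathbb P(A\oplus U)$ be the quadric $\langle a,a\rangle+q(y,y)=0$. It is smooth along the conic $C=\{y=0\}$, and the normal bundle of $C$ is $E$.

For $X\in\operatorname{Hom}(A,U)$, define $X^*:U\to A$ by $\langle X^*y,a\rangle=q(y,Xa)$. Consider the Lie algebra preserving the quadratic form on $A\oplus U$. Under conjugation by $1_A\oplus(-1_U)$, its even part is the isotropy algebra of $C$, and its odd part is $\{X-X^*\}\cong V$. So $\mathcal Z$ is locally a symmetric space. Its canonical connection is torsion free and preserves the invariant structure $F$ [KN, Ch. XI]. The curvature is
$$R_q(X,Y)=(X^*Y-Y^*X)\oplus(XY^*-YX^*). \tag{3-1}$$
This is linear in $q$, and the second component is trace free. For $X=u\otimes a$ and $Y=v\otimes b$, the first component is $q(u,v)\,a\times b$ up to a fixed nonzero factor.

**Lemma 3.1.** *Every $R\in\Lambda^2V^*\otimes\mathfrak g$ which satisfies (2-2) and the first Bianchi identity equals $R_q$ for a unique $q$.*

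*Proof.* These tensors form a $Gl(U)\times Sl(2,\mathbb C)$-module $\mathcal K$. Here $\varrho$ is the image of $R$ under $\mathfrak g\to\mathfrak{gl}(H)$. Since $K=U\otimes\mathcal V_1\otimes\mathcal O(-1)$, the bundle map $K\otimes E\to H\otimes\mathcal O(1)$ induced by $\varrho$ is an element of $U^*\otimes U^*\otimes\mathcal V_1\otimes\mathcal V_1$.

If this element vanishes, then $\varrho$ induces a map $\Lambda^2E\to\mathcal O(1)^2$, so $\varrho=0$. Proposition 2.3(2) then gives $R=0$. Thus $R$ is determined by this element.

Next, $\varrho(u\otimes a,v\otimes a)$ annihilates both zeros of $a$, by (2-2). Hence it vanishes for generic $a$, and so for all $a$. Therefore $\varrho$ has no component of type $\Lambda^2U^*$, and $\mathcal K$ embeds in $S^2U^*\otimes(\mathcal V_0\oplus\mathcal V_2)$. The tensors $R_q$ account for the first summand. It remains to exclude the second.

We have $\Lambda^2V=S^2U\otimes A\oplus\Lambda^2U\otimes(\mathcal V_0\oplus\mathcal V_4)$. So an equivariant map $S^2U^*\otimes A\to\Lambda^2V^*\otimes\mathfrak g$ sends $q\otimes n$ to a tensor of the form
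$$\begin{aligned}R(u\otimes a,v\otimes b)(w\otimes c)={}&\alpha\,q(u,v)\,w\otimes\big((n\times(a\times b))\times c\big)\\&+\langle n,a\times b\rangle\big(\beta\,q(u,v)w+\gamma\,q(u,w)v+\gamma\,q(v,w)u\big)\otimes c\end{aligned}$$
with constants $\alpha,\beta,\gamma$. Take $q=\ell^2$, $u=v$ with $\ell(u)=1$, and $0\ne w\in\ker\ell$. The Bianchi identity becomes
$$\alpha\,(n\times(a\times b))\times c+\beta\langle n,a\times b\rangle c+\gamma\langle n,b\times c\rangle a+\gamma\langle n,c\times a\rangle b=0 .$$
Put $(a,b)=(e_1,e_2)$. The choices $(c,n)=(e_3,e_3),\ (e_1,e_3),\ (e_3,e_1)$ give in turn $\beta=0$, $\gamma=0$ and $\alpha=0$. ∎

**Proposition 3.2.** *The torsion free germs of type $\mathcal O(2)^m$, $m\ge2$, are the germs $(Q_q,C)$. Two of them are isomorphic if and only if the forms $q$ have the same rank.*

*Proof.* Let $\nabla$ be torsion free. By Lemma 3.1, its curvature at each point is some $R_q$, and $\nabla_XR=R_{q_X}$ with $q_X$ linear in $X$. The $A$-component of the second Bianchi identity reads
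$$q_{u\otimes a}(v,w)\,b\times c+q_{v\otimes b}(w,u)\,c\times a+q_{w\otimes c}(u,v)\,a\times b=0 .$$
Taking for $a,b,c$ an arbitrary basis, we find $\nabla R=0$.

For torsion free connections with parallel curvature, a linear isomorphism of tangent spaces which preserves the curvature extends to a local affine isomorphism [KN, Ch. VI, §7]. So $\mathcal Z$ is affinely isomorphic to the moduli space of some $(Q_q,C)$. The isomorphism respects the $G$-structures, because they are parallel and agree at one point. By Proposition 2.1, $(\mathcal W,C)\cong(Q_q,C)$.

By Lemma 1.1 and (1-5), the kernel of $Sp$ on $V^*\otimes\mathfrak g$ is $H^0(\mathcal T_1)=0$. So $\nabla$ is unique, and the rank of $q$ is an invariant of the germ. Forms of equal rank are equivalent under $Gl(U)$. ∎

## §4 Towers

**Definition 4.1.** A *base for $E$* consists of a germ $(B,C)$ and vector bundles $\mathcal E_d\to B$, $d\ge\delta$, of the following kind.

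**(I) $n_1=0$.** If $n_2=0$, then $B=\mathbb P^1$. If $n_2=1$, then $B$ is any surface with $C\cdot C=2$. If $n_2\ge2$, then $B$ is a quadric $Q_q$ of dimension $n_2+1$. In each case $\mathcal E_d=\mathcal O_B(d)^{n_d}$, where $\mathcal O_B(1)$ is the degree one root of $\det TB$.

**(II) $n_1=1$.** Let $M=(\mathbb C^2,0)$. Let $\mathbb C^*$ act on $\hat J=M\times(\mathbb C^2\setminus0)\times\mathbb C^{n_2}$ with weights $0,1,2$ on the coordinates $s,\pi,z$. Choose a vector field
$$X=\pi\cdot\partial_s+P\cdot\partial_\pi+P'\cdot\partial_z . \tag{4-1}$$
Here $P$ and $P'$ are arbitrary vector valued polynomials in $(\pi,z)$, homogeneous of weights $2$ and $3$, with coefficients holomorphic in $s$. Then $X$ defines a line field on $J=\hat J/\mathbb C^*$, and $B$ is its leaf space along $C=\{s=0,\ z=0\}$. For each $d\ge3$, choose a bundle of rank $n_d$ with a connection on $M$, and pull it back to $\hat J$. The sections of $\mathcal E_d$ are its sections of weight $d$ which are parallel along $X$.

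**(III) $n_1\ge2$.** Here $B$ is any germ of type $\mathcal O(1)^{n_1}$, and $\mathcal E_d$ is any bundle with $\mathcal E_d|_C\cong\mathcal O(d)^{n_d}$.

The surfaces in (I) and (II) are Hitchin's twistor surfaces [Hi]. The construction of $\mathcal E_d$ in (II) is a form of Ward's correspondence [Wa].

**Definition 4.2.** Let $(B,C)$ be any germ of type $E/E^\delta$, and let $\mathcal E=\bigoplus_{d\ge\delta}\mathcal E_d$ be a bundle on $B$ with $\mathcal E_d|_C\cong\mathcal O(d)^{n_d}$. A *tower* over $(B,\mathcal E)$ is a submersion $pr:(\mathcal W,C)\to(B,C)$ which is the identity on $C$, with the following structure. Near each point of $C$, the space $\mathcal W$ is identified over $B$ with $\mathcal E$, so that $C$ lies in the zero section. Two such identifications are related by
$$\tilde y_d=y_d+h_d(b;y_\delta,\dots,y_{d-1}),\qquad \frac{\partial^2h_d}{\partial y_e\,\partial y_g}=0\quad\text{if }e+g\ge d+2. \tag{4-2}$$
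Here $b\in B$, and $y_d$ denotes the vector of fibre coordinates on $\mathcal E_d$. Subscripts $d,e,g$ will refer to such blocks, and subscripts $i,j,l$ to single coordinates.

Let $\mathcal T_1^+\subseteq\mathcal T_1$ be spanned by the fields $y_i\partial_x$ with $k_i=1$ and the fields $y_iy_j\partial_{y_l}$ with $k_i+k_j\le k_l+1$. A change of $x$, or of the trivializations of the line bundles, adds to a multiple of $y_i\partial_x$ only terms $y_iy_l\partial_{y_l}$. So $\mathcal T_1^+$ is a well defined subbundle. It is an iterated extension of line bundles of degree at least $-1$, and hence
$$H^1(\mathcal T_1^+)=0. \tag{4-3}$$

**Lemma 4.3.** *A tower is a germ of type $E$, and $\kappa(C_t,\mathcal W)=\kappa(pr(C_t),\mathcal E)$ for all $t$, under a suitable identification of the normal bundles.*

*Proof.* In each piece, subtract a local section of $pr$ which contains $C_t$. This preserves the form (4-2), so we may assume that $C_t$ lies in the zero section.

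The linear parts of the maps (4-2) along $C_t$ form a cocycle of unipotent automorphisms of $E$. The graded pieces of the relevant sheaf of groups are sums of bundles $\mathcal O(d-e)$ with $d\geq\delta$ and $d>e$. So the cocycle is trivial. We remove it by adding to each $y_d$ a linear function of the normal coordinates of lower degree. This again preserves (4-2), and it shows that $N_t\cong E$.

The cocycle of $\mathcal W$ is now the sum of the cocycle of $\mathcal E$ and the quadratic terms of the $h_d$. Consider such a term $y_iy_j\partial_{y_l}$. If $y_i$ and $y_j$ are both fibre coordinates, then $k_i+k_j\le k_l+1$ by (4-2). If $y_i$ is a coordinate on $B$, the same inequality holds because $k_i\le2$ and $k_j\le k_l-1$. So these terms lie in $\mathcal T_1^+$, and (4-3) applies. ∎

**Proposition 4.4.** *Every tower over a base for $E$ is torsion free.*

*Proof.* By Theorem 1.2 and Lemma 4.3, we must check that $(B,\mathcal E)$ has the type required in Definition 4.2, and that $\kappa(C',\mathcal E)=0$ for each curve $C'\subseteq B$ near $C$. The type is evident in cases (I) and (III). We use charts on $\mathcal E$ made from a chart on $B$ and linear trivializations of the $\mathcal E_d$.

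In case (I) we have $\kappa(C',B)=0$. For quadrics this follows from §3 and Theorem 1.2, and for surfaces from (1-5). Choose an atlas of $B$ whose cocycle is zero. The Jacobians of its transition maps are then $1+O(|y|^2)$. So the induced atlas of $\mathcal E$ also has zero cocycle.

In case (III), the only terms that can occur are $y_i\partial_x$ and $y_iy_j\partial_{y_l}$ with $k_i=1$ and $k_j=k_l$. They lie in $\mathcal T_1^+$.

In case (II), each fibre $J_s$ of $J\to M$ is the total space of $\mathcal O(2)^{n_2}$, and the line field is nowhere tangent to it. So $J_s$ embeds in $B$ as a hypersurface. Its normal bundle $T_sM/\mathbb C\pi$ is the pull-back of $\mathcal O(1)$, and $\mathcal E_d|_{J_s}$ is the pull-back of $\mathcal O(d)^{n_d}$.

It follows that the sections of the bundles $J_s\to\mathbb P^1$ have normal bundle $\mathcal O(1)\oplus\mathcal O(2)^{n_2}$ in $B$. Their Kodaira map is bijective, since $T_sM\to H^0(\mathcal O(1))$ is. So they are all the curves near $C$.

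Translate $C'$ to the zero section of its fibre $J_s$. Choose charts with $J_s=\{y_1=0\}$ which extend the above identifications of $J_s$, of its normal bundle and of the $\mathcal E_d|_{J_s}$. The cocycle then contains only the terms $y_1\partial_x$ and $y_1y_j\partial_{y_l}$ with $k_j\le k_l$. These lie in $\mathcal T_1^+$. ∎

We turn to the converse.

**Proposition 4.5.** *Every torsion free germ of type $E$, with $m\ge2$, is a tower over a base for $E$.*

*Proof.* Choose a torsion free connection $\nabla$ on $F$.

*Step 1: foliations and partial connections.* Let $d\ge\delta$. By (2-1) and Proposition 2.3(1), the distribution $K+V^d$ is integrable. It contains $K=\ker d\mu$, so it descends to an integrable distribution $\mathcal F^d$ on $\mathcal W$. This distribution is nowhere tangent to $C$, and $\mu^*\mathcal F^d=E^d$. Let $pr:\mathcal W\to B$ be the projection to the leaf space of $\mathcal F^\delta$. Then $B$ has type $E/E^\delta$.

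Let $e,g\ge\delta$. On $\mathcal N$, the connection induces a partial connection on $E^e/E^{e+g-1}$ along $K+V^g$. Its curvature consists of blocks $\Phi_{d'e'}$ with $e'\ge\delta$ and $d'-e'+2\le g$. So it is flat, by Proposition 2.3(2).

For $u\in K$ and $w\in V^e$, equation (2-1) gives $\nabla_uw\equiv[u,w]$ modulo $K$. Hence sections pulled back from $\mathcal W$ are parallel along $K$, and the partial connection descends to $\mathcal W$. We obtain mutually compatible flat partial connections
$$D_XY\in\mathcal F^e/\mathcal F^{e+g-1},\qquad X\in\mathcal F^g,\ Y\in\mathcal F^e .$$
By (2-1) they satisfy
$$D_XY-D_YX\equiv[X,Y]\pmod{\mathcal F^{e+g-1}}. \tag{4-4}$$
In particular, $\mathcal F^d/\mathcal F^{d+1}$ is flat along the fibres of $pr$. It is therefore the pull-back of a bundle $\mathcal E_d$ on $B$.

*Step 2: coordinates.* Work near a point of $C$, trivialize the $\mathcal E_d$ there, and fix $d\ge\delta$. Put $e_0=\lceil d/2\rceil+1$, so that $\delta\le e_0\le d$. Let $\eta_d:\mathcal F^d/\mathcal F^{d+1}\to\mathbb C^{n_d}$ be the trivialization. It is parallel along $\mathcal F^\delta$.

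For $e=d-1,\dots,e_0$ we extend $\eta_{e+1}$ to a map $\eta_e:\mathcal F^e/\mathcal F^{d+1}\to\mathbb C^{n_d}$ which is parallel along $\mathcal F^{d+2-e}$. To do so, choose any extension on a transversal to $\mathcal F^{d+2-e}$ and transport it along the leaves. The result still extends $\eta_{e+1}$, since $\eta_{e+1}$ is parallel along these leaves.

The form $\eta_{e_0}$ is parallel along $\mathcal F^{e_0}$. By (4-4) it is closed on the leaves of $\mathcal F^{e_0}$. Let $y_d$ be a leafwise primitive. After subtracting a function on $B$, we may assume that $y_d$ vanishes on $C$. We claim that
$$XYy_d=(D_XY)y_d\qquad\text{for }X\in\mathcal F^g,\ Y\in\mathcal F^e,\ e+g\ge d+2. \tag{4-5}$$
By (4-4) we may assume $e\ge g$, and then $e\ge e_0$. If $e>d$, both sides vanish. Otherwise (4-5) says that $\eta_e$ is parallel along $\mathcal F^g$, which holds by construction.

The map $(pr,y_\delta,y_{\delta+1},\dots)$ identifies $\mathcal W$ locally with $\mathcal E$, and $\mathcal F^e$ is spanned by the $\partial/\partial y_d$ with $d\ge e$. For coordinate fields $X=\partial/\partial y_g$ and $Y=\partial/\partial y_e$, equation (4-5) gives $D_XY=0$ in $\mathcal F^e/\mathcal F^{e+g-1}$.

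Let $\tilde y$ be a second such coordinate system. As an $\mathcal E_d$-valued function, $\tilde y_d-y_d$ is annihilated by $\mathcal F^d$. Equation (4-5) for $\tilde y_d$ gives $\partial^2\tilde y_d/\partial y_e\partial y_g=0$ for $e+g\ge d+2$. This is (4-2), so $\mathcal W$ is a tower over $(B,\mathcal E)$. If $n_1\ge2$, the pair $(B,\mathcal E)$ is a base of kind (III), and we are done.

*Step 3: the base when $n_1=0$.* The distribution $K+V^3$ is integrable on $\hat{\mathcal N}$, so $\mathcal O_{\mathcal W}(1)$ descends to a line bundle $\mathcal L$ on $B$. Since $V^2=V$, Proposition 2.3(2) shows that $\mathcal U_d$ is flat for $d\ge3$. Hence $\mathcal E_d$ is a sum of $n_d$ copies of $\mathcal L^d$.

Now $\det T\mathcal W=pr^*(\det TB\otimes\det\mathcal E)$, so the pull-back of $\det TB\otimes\mathcal L^{-2-2n_2}$ to $\mathcal W$ is trivial. The fibrewise logarithmic derivative of a trivializing section is a section of $(\mathcal F^3)^*$. It vanishes, because this bundle is negative on every $C_t$. So the trivialization descends to $B$, and $\mathcal L=\mathcal O_B(1)$.

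It remains to identify $B$ when $n_2\ge2$. Every curve near $C$ in $B$ has the form $C'=pr(C_t)$, since $V\to H^0(E/E^3)$ is onto. By Lemma 4.3, $\kappa(C',\mathcal E)=0$. Restricting vector fields to the zero section of $\mathcal E$ and projecting them to $B$, we get $\kappa(C',B)=0$. By Theorem 1.2 and Proposition 3.2, $B$ is a quadric.

*Step 4: the base when $n_1=1$.* The parallel distribution $V^2$ on $\mathcal Z$ is integrable. Let $s:\mathcal Z\to M=(\mathbb C^2,0)$ be its leaf space. For $d\ge3$, Proposition 2.3(2) gives $\Phi_{dd}(K_\pi,V^2)=0$. The spaces $K_\pi$ span $V$, so $\Phi_{dd}(V,V^2)=0$. Hence $\mathcal U_d$ and its connection are pulled back from $M$.

By Proposition 2.3(3), $H$ and $\mathcal U_2$ are flat along the fibres of $s$. Moreover,
$$s^*TM=V/V^2=(\mathcal U_1\otimes\Lambda^2H^*)\otimes H .$$
As $\nabla$ is torsion free, sections pulled back from $M$ are parallel along the fibres. So the line bundle in parentheses is fibrewise flat. Trivializing it, we get a fibrewise parallel isomorphism $H\cong s^*TM=\mathcal Z\times\mathbb C^2$. Under this isomorphism, $K_\pi$ projects onto $\mathbb C\pi\subseteq TM$.

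Trivialize $\mathcal U_2$ by a fibrewise parallel frame as well. The projection $V^2\to V^2/V^3=\mathbb C^{n_2}\otimes\mathcal V_2$ is a parallel, hence closed, 1-form on each fibre of $s$. Let $\sigma:\mathcal Z\to\mathbb C^{n_2}\otimes\mathcal V_2$ be a fibrewise primitive with $\sigma_0=0$. Then
$$\hat{\mathcal N}\to\hat J,\qquad(t,\pi)\mapsto\big(s(t),\pi,\sigma_t(\pi)\big)$$
is an equivariant submersion with kernel $(K\cap V^2)+V^3$.

This kernel has corank one in the integrable distribution $K+V^3$. So $K+V^3$ descends to a line field on $\hat J$. The line field has a unique generator $X$ which projects to $\pi\in TM$. It has the form (4-1), with $P$ and $P'$ homogeneous of weights $2$ and $3$. Their Taylor coefficients in $z$ are sections of line bundles on $\mathbb P^1$, so $P$ and $P'$ are polynomials.

Thus $B$ is the leaf space in (II). The sections of $\mathcal E_d$ are the sections of $\mathcal U_d\otimes\mathcal O(d)$ which are parallel along $K+V^3$. So $\mathcal E_d$ is also as in (II). ∎

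Lemma 4.3 and Propositions 4.4 and 4.5 prove Theorem 0.2. To count moduli, we use a simple family of examples.

**Lemma 4.6.** *Let $j\ge3$. Glue the two standard halves of $E$ over $\mathbb C^*$ by $y_l\mapsto y_l+h_l(x,y_1)$, where $h_l=O(y_1^{j+1})$, and $h_l=0$ unless $l\ne1$ and $k_l\ge2k_1-1$.*

1. *The result is a torsion free germ of type $E$.*
2. *Let $\xi$ be the weight $j$ part of $\sum h_l\partial_{y_l}$. If two such germs are isomorphic, their classes $[\xi]\in H^1(S^{j+1}E^*\otimes E)$ lie in the same $G$-orbit.*

*Proof.* Each $C_t$ is a section over $\mathbb P^1$. Translate it to zero in both halves. The gluing map still has the form $y_l\mapsto y_l+h_l(x,y_1)$, now with $h_l=O(y_1)$. The coefficients of $y_1$ and $y_1^2$ are cocycles in $\mathcal O(k_l-k_1)$ and $\mathcal O(k_l-2k_1)$. These bundles have no $H^1$, so both terms can be removed by coordinate changes of the same form. Hence $N_t\cong E$ and $\kappa(C_t,\mathcal W)=0$.

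For (2), we may act by $G$ and assume that the isomorphism is the identity on the normal bundle. In charts, let $i\ge1$ be the lowest weight in which it differs from the identity. If $i<j$, these terms agree on overlaps and define some $\zeta\in H^0(\mathcal T_i)$. Compose all charts of the second germ with the time one flow of $-\zeta$. This raises $i$, and it does not change the gluing maps in weights $\le j$.

After finitely many steps we have $i\ge j$. Then the two cocycles are cohomologous in $\mathcal T_j$. Since $j\ge3$, the map $H^1(S^{j+1}E^*\otimes E)\to H^1(\mathcal T_j)$ is injective by (1-1). ∎

## §5 Rational contact curves

Let $1\le a_i\le k$ for $i=1,\dots,n-1$. Take coordinates $\pi_0,\pi_1$ of weight $1$, coordinates $p_0,p_1$ of weight $k$, and coordinates $z_i,z_i'$ of weights $a_i$ and $k+1-a_i$. The quotient of $\{\pi\ne0\}$ by $\mathbb C^*$ is the total space of
$$E=\mathcal O(k)^2\oplus\bigoplus_i\big(\mathcal O(a_i)\oplus\mathcal O(k+1-a_i)\big).$$
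The symplectic form
$$\Omega_0=d\pi_0\wedge dp_0+d\pi_1\wedge dp_1+\sum_i dz_i\wedge dz_i' \tag{5-1}$$
has weight $k+1$. It defines a contact structure on the quotient, for which the zero section is a contact curve. These are the *linear contact models*.

Let $(\mathcal W,C)$ be as in Theorem 0.3. Since $\det T\mathcal W=L^{-n-1}$, we have $L=\mathcal O_{\mathcal W}(-k-1)$. So $\hat{\mathcal W}$ covers the symplectization $L\setminus0$, and it carries a symplectic form $\Omega$ of weight $k+1$. As $C$ is a contact curve, $\Omega$ restricts to zero on the preimage $\hat C$ of $C$.

*Proof of Theorem 0.3(1).* The models are linear, hence torsion free. Conversely, let $\nabla$ be a torsion free connection, and assume $3k_1\ge k+3$.

By Proposition 2.1, the vertical and horizontal vectors split $T\hat{\mathcal W}/\mathbb C^*$ along each $C_t$ as $\mathcal O(1)^2\oplus E$. The form $\Omega$ is a nondegenerate pairing on this bundle with values in $\mathcal O(k+1)$. So the list of degrees is symmetric under $d\mapsto k+1-d$. In particular $k=k_m\ge k_1$, and our assumption gives $k_1\ge2$.

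It follows that $E^k=\mathcal O(k)^2$, and that the degrees of $E'=E/E^k$ lie between $k_1$ and $k+1-k_1$. Since $k+k_1>k+1$, we have $\Omega(E^k,E)=0$. Hence $E^k=E^\perp$, and $\Omega$ pairs $E^k$ perfectly with the vertical vectors.

*Step 1: $\varrho=0$.* Let $u\in K$, $v$ and $w\in V^k$ be horizontal fields on $\hat{\mathcal N}$. The pull-back of $\Omega$ is invariant under $u$, and $\Omega(v,w)=0$. Therefore $\Omega([u,v],w)+\Omega(v,[u,w])=0$. The horizontal part of $[u,w]$ lies in $K+V^k$, so (2-1) gives
$$\Omega(\varrho(u,v)\pi,w)=\Omega(\varrho(u,w)\pi,v). \tag{5-2}$$

If $k\ge3$, the right side vanishes by Proposition 2.3(1). So $\varrho(u,v)\pi=0$ for $u\in K_\pi$ and all $v$. Then $\varrho$ induces a bundle map $\Lambda^2E\to\mathcal O(1)^2$, and thus $\varrho=0$.

If $k=2$, then $E'=0$ and $E=U\otimes\mathcal O(2)$ with $\dim U=2$. By Lemma 3.1 and (3-1), $\varrho(u\otimes a,v\otimes b)$ is a fixed nonzero multiple of $q(u,v)[a,b]\in\mathfrak{sl}(H)$. Along $C_t$, the form $\Omega$ is a constant perfect pairing of $H$ with $U$. Given $\pi$, choose an $\mathfrak{sl}_2$-triple $a,b,[a,b]$ with $a\pi=0$ and $[a,b]\pi=\pi$. As quadratic forms, $a$ vanishes at $\pi$ and $b$ does not. Applying (5-2) to $u\otimes a$, $v\otimes b$ and $w\otimes b$ gives
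$$q(u,v)\,\Omega(\pi,w)=q(u,w)\,\Omega(\pi,v).$$
So $q(u,\cdot)$ is a multiple of every nonzero element of $U^*$. Hence $q=0$, and again $\varrho=0$.

*Step 2: the functions $\pi$ and $z$.* A parallel frame of $H$ gives coordinates $\pi_0,\pi_1$ on $\hat{\mathcal N}$. They are constant in horizontal directions, so they descend to $\hat{\mathcal W}$. The tangent spaces of the fibres of $\pi:\hat{\mathcal W}\to\mathbb C^2$ are the horizontal spaces $E$.

For degrees $e\le d$ of $E'$ we have $d-e+2\le k+3-2k_1\le k_1$. So $\Phi_{de}=0$ by Proposition 2.3(2), and $T\mathcal Z/V^k$ is flat. Parallel transport identifies this bundle with $\mathcal Z\times H^0(E')$. The projection $T\mathcal Z\to H^0(E')$ is then a closed 1-form $d\sigma$, where $\sigma_0=0$.

The function $\sigma_t(\pi)$ is constant along $K$. It descends to a submersion from $\mathcal W$ to the total space of $E'$, with kernel $E^k$. On the fibres of $\pi$, the closed form $\Omega$ has the same kernel. So its restriction to these fibres comes from a fibrewise symplectic form on $E'$, with values in $\mathcal O(k+1)$.

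The Taylor coefficients of this form of order $j\ge1$ are sections of $S^jE'^*\otimes\Lambda^2E'^*\otimes\mathcal O(k+1)$. They vanish, because $k+1-3k_1<0$. So the form is a symplectic pairing on the vector bundle $E'$.

Take a summand $\mathcal O(d)\subseteq E'$ of maximal degree. Pairing with it gives a surjection $E'\to\mathcal O(k+1-d)$. This splits, since $k+1-d$ is the minimal degree. The two line bundles span a nondegenerate subbundle, which we split off. By induction we obtain global homogeneous functions $z_i,z_i'$ on $\hat{\mathcal W}$, vanishing on $\hat C$, such that
$$\Omega'=\Omega-\sum dz_i\wedge dz_i'$$
restricts to zero on the fibres of $\pi$.

*Step 3: the functions $p$.* Locally, $\Omega'=d\pi_0\wedge\alpha_0+d\pi_1\wedge\alpha_1$. The restrictions of $\alpha_0,\alpha_1$ to the fibres are globally defined and have weight $k$. They are closed because $\Omega'$ is closed. Let $p_0,p_1$ be their fibrewise primitives which vanish on $\hat C$. Then
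$$\Omega'-d\pi_0\wedge dp_0-d\pi_1\wedge dp_1=f\,d\pi_0\wedge d\pi_1 .$$
The left side is closed and restricts to zero on $\hat C$. So $f$ is constant on the fibres and zero on $\hat C$. Hence $f=0$, and $\Omega$ has the form (5-1).

Since $\Omega$ is nondegenerate, $(\pi,p,z,z')$ is an equivariant local biholomorphism. It maps $\hat C$ bijectively onto the zero section, so it induces the required contactomorphism. ∎

*Proof of Theorem 0.3(2).* Since $n\ge2$, we may assume that $z_1$ has the minimal weight $k_1$. Reglue the model over $\{\pi_0\pi_1\ne0\}$ by the time one Hamiltonian flow of $f(\pi)z_1^{j+2}$, where $f$ has weight $k+1-(j+2)k_1$. This flow commutes with $\mathbb C^*$ and fixes $\hat C$. So we obtain a contact germ with contact curve $C$.

The flow adds functions of $(\pi,z_1)$ to $z_1'$, $p_0$ and $p_1$, and it fixes the other coordinates. These three coordinates have weight at least $k+1-k_1\ge2k_1-1$. By Lemma 4.6, the germ is torsion free of type $E$. For large $j$ we can choose $f$ with nonzero class in $H^1(\mathcal O(k+1-(j+2)k_1))$. The germ is then not linear, by Lemma 4.6(2). ∎

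*Proof of Theorem 0.3(3).* We use the following facts from [Br] and [CS, Propositions 3.1, 3.4 and 3.5]. The normal bundle is $\mathcal O(k)^2$, and $\mathcal Y$ is smooth. The projection $T_t\mathcal Y\to H^0(L^*|_{C_t})\cong\mathcal V_{k+1}$ is an isomorphism, and it defines the $G_{k+1}$-structure. In a suitable frame of $N_t$, the space $T_t\mathcal Y$ consists of the gradients of the forms in $\mathcal V_{k+1}$.

Suppose that the germ is torsion free. Since $k_1=k\ge2$, part (1) shows that it is the linear contact model. There the contact curves are given by $p_\nu=\partial\psi/\partial\pi_\nu$ with $\psi\in\mathcal V_{k+1}$. Translation by these sections preserves (5-1). So the structure on $\mathcal Y=\mathcal V_{k+1}$ is translation invariant, that is, flat.

For the converse, it suffices to show that the $G_{k+1}$-structure determines the contact germ. The universal curve $\mathcal N_{\mathcal Y}$ is its associated $\mathbb P^1$-bundle. The map $\mathcal N_{\mathcal Y}\to\mathcal W$ is a submersion, because the gradients generate $\mathcal O(k)^2$.

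At $(t,x)$, the preimage of the contact plane consists of the vectors whose image in $H^0(L^*|_{C_t})$ vanishes at $x$. This hyperplane field depends only on the $G_{k+1}$-structure. The contact manifold $\mathcal W$ is the leaf space of its Cauchy characteristics. ∎

## §6 Summary

*Proof of Theorem 0.1.* In case (1), the only base is $\mathbb P^1$. Any two degrees $e,g$ of $E$ satisfy $e+g\ge2k_1\ge k_m+2$, so all maps (4-2) are linear in $y$. By Theorem 0.2, a torsion free germ is therefore the germ of a vector bundle. This bundle must be its normal bundle $E$.

Case (2) is Proposition 3.2. These two cases exhaust the range $k_m\le2k_1-2$.

In case (3), apply Lemma 4.6 with $h_m=f(x)y_1^{j+1}$ and all other $h_l=0$. Let $f$ run through a linear space of representatives of $H^1(\mathcal O(k_m-(j+1)k_1))$. The dimension of this space tends to infinity with $j$, while each isomorphism class lies in a single $G$-orbit. ∎

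Condition (A) of [CS] also allows trivial summands in the normal bundle. They only contribute parameters.

**Proposition 6.1.** *Let $E$ be ample of rank at least two. A germ of type $\mathcal O^r\oplus E$ is torsion free if and only if there is a submersion $z:\mathcal W\to\mathbb C^r$ whose fibres are torsion free germs of type $E$.*

*Proof.* The proofs of Lemma 1.1 and Theorem 1.2 need only that all degrees are nonnegative and that two of them are positive. So both apply here.

If the germ is torsion free, the parallel distribution $H^0(E)$ on $\mathcal Z$ is integrable. It contains every $K_x$, so its first integrals descend to a submersion $z:\mathcal W\to\mathbb C^r$.

Now let $z$ be any such submersion. Each $C_t$ lies in a fibre, in which its normal bundle is $E$. Use charts along $C_t$ whose coordinates on $\mathcal O^r$ are the $z_i$, centered at $C_t$. The cocycle then has the form
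$$\xi=\xi_1+\sum z_i\,\xi_0^i+\sum z_iz_j\,\xi_{-1}^{ij},$$
where the coefficients are vector fields on $E$ of the indicated weights. The last sum is a coboundary because $H^1(E)=0$. By (1-4), $[\partial/\partial z_i,\xi]$ is a coboundary. Restricting it to $z=0$ and projecting to $E$ shows that $\xi_0^i$ is one too. Hence $[\xi]=0$ if and only if $[\xi_1]=0$. The class $[\xi_1]$ is the obstruction of $C_t$ in its fibre, so Theorem 1.2 finishes the proof. ∎

**Remarks.**

1. For threefolds with normal bundle $\mathcal O(2)\oplus\mathcal O(2)$, the locally symmetric spaces of [CS, Proposition 5.1] are the spaces of conics on the quadrics of rank $3$, $4$ and $5$ in $\mathbb P^4$. By Theorem 0.3, only the first of these germs has a contact structure for which the conic is a contact curve.
2. Theorem 0.2 constructs every torsion free germ, but different gluing data may give isomorphic germs.
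3. Among the normal bundles of rational curves allowed in [CS], we have not treated those with exactly one positive summand, such as the normal bundles of curves on surfaces. Lemma 1.1 fails for them.
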